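# Exact solution of typical medium theory on the Bethe lattice for Cauchy and general disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the typical medium theory (TMT) of Anderson localization on the infinite-connectivity Bethe lattice at all energies and disorder strengths. For every on-site distribution with a finite logarithmic moment, the physical solution is unique and is given by a conformal map. For Cauchy disorder of width $W$ and half-bandwidth $D$, this yields the typical density of states (TDOS), the weight of extended states and the mobility edge in closed form. The TDOS vanishes at the mobility edge with the exponent $\beta=\frac12+\frac1\pi\arcsin(2W/D)$. This continuously varying exponent replaces the square-root and logarithmically corrected linear laws proposed earlier. We also determine the exponent for general distributions, and prove that the TMT mobility edge is never re-entrant for symmetric unimodal disorder.

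## I. Introduction

A random potential can stop a quantum particle from diffusing altogether [1]. The spectrum then divides into extended and localized states, separated by mobility edges. Locating these edges and finding the critical behavior near them are the basic tasks of localization theory [2]. The Bethe lattice has long served as a testing ground, because the absence of loops leads to closed equations for the local Green's function [3,4].

Effective medium theories simplify the problem further by embedding one site in a self-consistent bath. We apply such a theory to

$$H=\sum_i\epsilon_i n_i-\frac{t}{\sqrt{\mathcal Z}}\sum_{\langle ij\rangle}\big(c_i^\dagger c_j+\mathrm{h.c.}\big),\tag{1}$$

where the $\epsilon_i$ are independent with distribution $P$. For coordination number $\mathcal Z\to\infty$, the clean density of states is a semicircle of half-width $D=2t$.

The coherent potential approximation (CPA) [5] builds the bath from the arithmetic mean of the local density of states. It does not detect localization, even for Cauchy disorder, where this mean is known exactly [6]. TMT uses the geometric mean, which does vanish for localized states [7]. It is widely combined with dynamical mean-field theory [8].

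Analytical results for TMT have been confined to special regimes, because a Hilbert transform couples all frequencies. Dobrosavljević, Pastor and Nikolić treated the band center and the vicinity of the critical disorder [7]. Mahmoudian, Tang and Dobrosavljević linearized the equations at the mobility edge and arrived at a linear law with logarithmic corrections [9]. For Cauchy disorder, Östlin *et al.* recently obtained the band-center TDOS and $W_c=D/2$ exactly [10]. They described the mobility edge by fits and the line shape by an approximate square-root form. Numerical work has also shown that TMT misses the re-entrance of the mobility edge [11,12].

Here we solve the full frequency-dependent problem on the Bethe lattice by turning it into a conformal mapping problem. The closest precedent known to us is Biane's description of free convolution with a semicircle [13], which is the CPA on this lattice. There the inverse map can be read off from an equation that is analytic in frequency. The TMT equation holds only on the real axis, so the map must be identified from its boundary values.

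Section II states the TMT equations and their general solution. Section III gives the closed forms for Cauchy disorder. Section IV treats critical exponents and re-entrance for general distributions, and Sec. V concludes. The proofs are in four appendices.

## II. TMT formalism

We write $\langle\cdots\rangle$ for the average over $P$ and assume throughout that $\langle\ln(1+|\epsilon|)\rangle<\infty$. The upper half-plane is denoted by $\mathbb H$. TMT consists of three relations [7].

1. The hybridization function $\Delta$ determines the TDOS,
$$\rho_{\rm typ}(\omega)=\exp\Big\langle\ln\Big[-\frac1\pi\,\mathrm{Im}\,\frac{1}{\omega+i\eta-\epsilon-\Delta(\omega)}\Big]\Big\rangle .\tag{2}$$

2. The TDOS determines the typical Green's function,
$$G_{\rm typ}(z)=\int\frac{\rho_{\rm typ}(s)\,ds}{z-s},\qquad z\in\mathbb H.\tag{3}$$
Real arguments denote boundary values from above.

3. The lattice closes the loop through $\Delta=\mathcal R(G_{\rm typ})$. Here $\mathcal R$ is defined from the clean Green's function by $\mathcal R(G_0(z))=z-1/G_0(z)$. On the Bethe lattice,
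$$\Delta=t^2G_{\rm typ}.\tag{4}$$

At $\eta=0$ these equations always admit $\rho_{\rm typ}\equiv0$. The physical solution is obtained by solving them for $\eta>0$ and then letting $\eta\to0^+$.

### A. The Bethe lattice as a conformal mapping problem

Define

$$F(z)=z+i\eta-t^2G_{\rm typ}(z),\qquad U(\zeta)=\Big\langle\ln\frac{|\zeta-\epsilon|}{t}\Big\rangle .\tag{5}$$

On the real axis, $\mathrm{Im}F=\eta+\pi t^2\rho_{\rm typ}$, while Eq. (2) reads $\pi t^2\rho_{\rm typ}=e^{-2U(F)}\,\mathrm{Im}F$. Eliminating $\rho_{\rm typ}$ gives

$$s_\eta\big(F(\omega)\big)=1,\qquad s_\eta(\zeta)=e^{-2U(\zeta)}+\frac{\eta}{\mathrm{Im}\,\zeta}.\tag{6}$$

The frequency no longer appears explicitly. The boundary values of $F$ therefore lie on a curve that is known in advance, namely the boundary of

$$\Omega_\eta=\{\zeta\in\mathbb H:\ s_\eta(\zeta)<1\}.$$

In particular, $\Omega_0=\{\zeta\in\mathbb H: U(\zeta)>0\}$.

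**Result 1** (Appendix A). *For each $\eta\ge0$ there is exactly one conformal map $F_\eta$ of $\mathbb H$ onto $\Omega_\eta$ with $F_\eta(z)-z-i\eta\to0$ as $\mathrm{Im}\,z\to\infty$. It extends continuously to the real axis. For $\eta>0$, the function $(\mathrm{Im}F_\eta-\eta)/\pi t^2$ is the only nonnegative integrable solution of Eqs. (2)–(4). As $\eta\to0^+$ it converges uniformly on bounded intervals, and the limit is given by*

$$\rho_{\rm typ}(\omega)=\frac{\mathrm{Im}F_0(\omega)}{\pi t^2},\qquad G_{\rm typ}(z)=\frac{z-F_0(z)}{t^2}.\tag{7}$$

From now on $F=F_0$. The region $\Omega_0$ is a half-plane with a bump removed above each interval on which $U(x)<0$. Extended states are the frequencies that $F$ sends to the bumps. Mobility edges are sent to the corners where a bump meets the real axis.

## III. Results for Cauchy disorder

For $P(\epsilon)=W/[\pi(\epsilon^2+W^2)]$ one has $U(\zeta)=\ln(|\zeta+iW|/t)$ in $\mathbb H$. The level curve $U=0$ is the circle that appears in Eq. (B3) of Ref. [10], where it was used at $\omega=0$. For $W\ge D/2$ the circle does not enter $\mathbb H$, so $F(z)=z$ and the TDOS vanishes. For $W<D/2$ the bump is a circular segment, and $F$ is the Kármán–Trefftz map of airfoil theory [14].

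### A. Typical density of states

**Result 2** (Appendix B). *Let $w=2W/D<1$ and*

$$\beta=\frac12+\frac1\pi\arcsin w,\qquad \omega_c=\frac{D\sqrt{1-w^2}}{1+\frac2\pi\arcsin w}.\tag{8}$$

*Then*

$$G_{\rm typ}(z)=\frac4{D^2}\left[z-\beta\omega_c\,\frac{(z+\omega_c)^\beta+(z-\omega_c)^\beta}{(z+\omega_c)^\beta-(z-\omega_c)^\beta}\right].\tag{9}$$

*The TDOS is zero for $|\omega|\ge\omega_c$. For $|\omega|<\omega_c$,*

$$\rho_{\rm typ}(\omega)=\frac{4(1-w^2)}{\pi D}\,\frac{(\omega_c^2-\omega^2)^\beta}{(\omega_c+\omega)^{2\beta}+(\omega_c-\omega)^{2\beta}+2w(\omega_c^2-\omega^2)^\beta}.\tag{10}$$

*The self-energy $\Sigma=z-t^2G_{\rm typ}-1/G_{\rm typ}$ obeys $\mathrm{Im}\,\Sigma\le0$ and $G_0(z-\Sigma)=G_{\rm typ}$.*

Equation (10) contains the known limits. At $w=0$ it is the semicircle. At $\omega=0$ it equals $4(D/2-W)/\pi D^2$, as found in Ref. [10]. As $w\to1$, the ratio $\rho_{\rm typ}(\omega)/\rho_{\rm typ}(0)$ tends to the parabola $1-\omega^2/\omega_c^2$, the scaling function of Ref. [7].

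Near the mobility edge,

$$\rho_{\rm typ}(\omega)\simeq\frac{4(1-w^2)}{\pi D}\left(\frac{\omega_c-|\omega|}{2\omega_c}\right)^{\beta}.\tag{11}$$

The exponent rises continuously from $1/2$ to $1$ along the phase boundary. For example, $W=D/4$ gives $\beta=2/3$ and $\omega_c=3\sqrt3D/8$. The square-root form of Ref. [10] is thus exact only at $W=0$. At weak disorder its failure is confined to an exponentially narrow window, where $w\ln[\omega_c/(\omega_c-|\omega|)]\gtrsim1$.

With $\delta=1-w$, the mobility edge near $W_c$ is

$$\frac{\omega_c}{D}=\frac{\delta^{1/2}}{\sqrt2}+\frac{\delta}{\pi}+\sqrt2\Big(\frac1{\pi^2}-\frac18\Big)\delta^{3/2}+O(\delta^2).\tag{12}$$

The first two coefficients are $0.7071$ and $0.3183$, close to the fitted values $0.6874$ and $0.3126$ of Ref. [10]. The term linear in $\delta$ could not arise if the TDOS had a regular power series in $\delta$ and $\omega^2$. This is consistent with the poorer fit obtained there when that term is omitted.

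### B. Extended and localized spectral weights

Following Ref. [10], let $N_{\rm ext}=\int_{-\infty}^\mu\rho_{\rm typ}\,d\omega$ and $N_{\rm loc}=N_{\rm tot}-N_{\rm ext}$, with $\mu$ fixed by the filling of the clean band. At half filling, the $1/z$ term of Eq. (9) gives

$$N_{\rm ext}=\frac{1-w^2}{6}\Big(\frac1{\beta^2}-1\Big).\tag{13}$$

This decreases from $1/2$ at $W=0$ and vanishes as $\frac{2\sqrt2}{3\pi}\delta^{3/2}$ at $W_c$.

Equation (13) can be compared with published numerics without any adjustable parameter. For $D=0.5$, Ref. [10] reports $N_{\rm ext}=N_{\rm loc}=0.25$ at $W\simeq0.0842$. At these values, Eq. (13) gives $N_{\rm ext}=0.2502$.

Below half filling, all occupied states localize at the disorder $W_\mu$ for which $\omega_c=|\mu|$. Integrating Eq. (11) gives $N_{\rm ext}\propto(W_\mu-W)^{1+\beta(W_\mu)}$, so this exponent depends on the filling.

## IV. Analytical insights for general disorder

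### A. Critical exponent at the mobility edge

The exponent in Eq. (11) is the opening angle of the corner of $\Omega_0$, divided by $\pi$. The same holds for other distributions.

**Result 3** (Appendix C). *Let $x_0$ be real with $U(x_0)=0$. Suppose that $P$ has a Hölder continuous density near $x_0$ and that $U'(x_0)=\mathrm{p.v.}\langle(x_0-\epsilon)^{-1}\rangle\neq0$. Then $\omega_c=F^{-1}(x_0)$ is a mobility edge. On its extended side, $\rho_{\rm typ}\simeq C|\omega-\omega_c|^\beta$ with $C>0$ and*

$$\beta=\frac12+\frac1\pi\arctan\frac{\pi P(x_0)}{|U'(x_0)|}.\tag{14}$$

The exponent can therefore be computed from $P$ without solving the self-consistency. It always lies in $[\frac12,1)$, and there is no logarithmic factor.

This corrects the edge law of Ref. [9]. That work derived the same local relation between $\mathrm{Re}\,\Delta$ and $\mathrm{Im}\,\Delta$, with slope $\Lambda_0=U'(x_0)/\pi P(x_0)$, and inverted it as an integral equation on the whole real axis. The relation holds only on the extended side, however. On the localized side the condition is $\mathrm{Im}\,\Delta=0$. Together these conditions give $\beta=1-\frac1\pi\arctan|\Lambda_0|$. Expanding $|\omega-\omega_c|^\beta$ to first order in $\Lambda_0$ produces a linear term and a logarithmic correction, which is the form found in Ref. [9].

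The mechanism also operates on other lattices, for which we have a conditional statement.

**Result 4** (Appendix C). *Suppose that a TMT solution at $\eta=0$ has a TDOS that is Hölder continuous near $\omega_c$, positive just below $\omega_c$ and zero just above. Put $G_c=G_{\rm typ}(\omega_c)$ and $x_0=\omega_c-\mathcal R(G_c)$. Assume that:*

- *$\mathcal R$ is analytic near $G_c$ and real for real arguments, with $\mathcal R'(G_c)>0$;*
- *$P$ has a positive real-analytic density near $x_0$;*
- *$U'(x_0)\ge0$ and $\kappa=U'(x_0)+\mathcal R''(G_c)/[2\mathcal R'(G_c)^2]>0$.*

*Then $\rho_{\rm typ}\simeq C(\omega_c-\omega)^\beta$ with $C>0$ and $\beta=\frac12+\frac1\pi\arctan[\pi P(x_0)/\kappa]$.*

### B. Absence of re-entrance

We return to the Bethe lattice. Let $S=\{\omega:\rho_{\rm typ}(\omega)>0\}$, and let $\Phi(\zeta)=\exp\langle\ln(\zeta-\epsilon)\rangle$ with the principal logarithm.

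**Result 5** (Appendix D).

*(a) For every $P$, the total length of $S$ is at most the clean bandwidth $2D$.*

*(b) Let $P(\epsilon)=p(\epsilon/W)/W$, with $p$ even and nonincreasing in $|\epsilon|$. Then $S=(-\omega_c,\omega_c)$, and $\omega_c$ is a nonincreasing function of $W$.*

*(c) Suppose that $\{x:U(x)<0\}$ is a bounded interval whose closure contains the support of $P$. Then $S=(\langle\epsilon\rangle-D,\langle\epsilon\rangle+D)$, and $F$ is determined by*

$$z=\langle\epsilon\rangle+\Phi(F)+\frac{t^2}{\Phi(F)}.\tag{15}$$

Part (b) proves, for this lattice, the absence of re-entrance observed in Refs. [11,12]. It covers box, Gaussian and Cauchy disorder.

As an example, take the box distribution on $[-W/2,W/2]$. With $\xi=2|x|/W$ and the known value $W_c=eD$ [7],

$$U(x)=\ln\frac W{W_c}+\frac12\big[(1+\xi)\ln(1+\xi)+(1-\xi)\ln|1-\xi|\big].$$

There are two regimes. For $W<W_c/2$, the zero of $U$ lies outside the box. The mobility edge is then pinned exactly at $\omega_c=D$, with $\beta=1/2$. For $W_c/2<W<W_c$, the zero lies at some $\xi_0<1$, and

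$$\beta=\frac12+\frac1\pi\arctan\frac{\pi}{2\,\mathrm{artanh}\,\xi_0}.\tag{16}$$

This exponent rises from $1/2$ to $1$ as $W$ goes from $W_c/2$ to $W_c$.

## V. Conclusion

TMT on the Bethe lattice is equivalent to a Riemann mapping problem for a region determined by the logarithmic potential of the disorder. This gives existence and uniqueness of the solution for general distributions. For Cauchy disorder it gives elementary formulas in place of the fits and approximations of Ref. [10]. The critical exponent at a mobility edge is a corner angle and varies along the phase boundary. For Cauchy and box disorder, the familiar value $\beta=1$ is reached only at the tip of that boundary.

These statements concern the TMT equations and not the exact Anderson model, whose critical behavior on trees is different [4]. We have not proved convergence of the numerical iteration. Causality of the self-energy has been established only for Cauchy disorder, and Result 4 assumes the existence of a Hölder continuous solution. Within these limits, Eqs. (8)–(13) provide an exact benchmark for TMT calculations at every frequency.

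## Appendix A: Existence, uniqueness and the limit $\eta\to0^+$

We use three classical theorems.

- **Herglotz.** If $f$ is analytic in $\mathbb H$ with $\mathrm{Im}f\ge0$, then $\mathrm{Im}f$ equals $c\,\mathrm{Im}\,z$ plus the Poisson integral of a positive measure, where $c=\lim_{y\to\infty}f(iy)/iy\ge0$. The absolutely continuous part of the measure has density $\mathrm{Im}f(\omega)$.
- **Carathéodory** (Ref. [15], Theorem 2.6). A conformal map of the disc onto a Jordan domain extends to a homeomorphism of the closures.
- **Radó** (Ref. [15], Theorem 2.11). If parametrized Jordan curves converge uniformly to a Jordan curve, then the Riemann maps, normalized at a fixed interior point, converge uniformly on the closed disc.

The last two are applied on the Riemann sphere.

*The domain.* The function $U(x+iy)$ is harmonic in $\mathbb H$, strictly increasing in $y$, and at least $\ln(y/t)$. Hence $s_\eta$ is strictly decreasing in $y$, and

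$$\Omega_\eta=\{y>h_\eta(x)\},\qquad \eta\le h_\eta\le t+\eta .$$

For $c>0$, the sets $\{h_\eta<c\}=\{x:s_\eta(x+ic)<1\}$ and $\{h_\eta>c\}=\{x:s_\eta(x+ic)>1\}$ are open. So $h_\eta$ is continuous and $\Omega_\eta$ is a Jordan domain. At boundary points with $y>0$ we have $s_\eta=1$. Monotone convergence shows that $h_0(x)>0$ exactly when $U(x)<0$.

*Existence.* Fix $\eta\ge0$. Let $f$ map $\mathbb H$ conformally onto $\Omega_\eta$ with $f(\infty)=\infty$. Since $f$ is continuous up to the real axis, the Herglotz measure of $f-i\eta$ has the density $v=\mathrm{Im}f(\omega)-\eta$, which lies in $[0,t]$. Because $\mathrm{Im}f$ is unbounded, $c>0$. We rescale $z$ so that $c=1$.

Wherever $\mathrm{Im}f(\omega)>0$, the identity $s_\eta(f)=1$ and Jensen's inequality give

$$v=e^{-2U(f)}\,\mathrm{Im}f\le t^2\Big\langle\frac{\mathrm{Im}f}{|f-\epsilon|^2}\Big\rangle .$$

For each $\epsilon$, the function $1/(f-\epsilon)$ has negative imaginary part and behaves as $1/iy$ at $z=iy\to i\infty$. It is therefore the Cauchy transform of a probability measure. Thus $\int\mathrm{Im}f/|f-\epsilon|^2\,d\omega\le\pi$, and $\rho_\eta=v/\pi t^2$ has total weight at most one. After a real shift of $z$, we obtain a map

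$$F_\eta(z)=z+i\eta-t^2\int\frac{\rho_\eta(s)\,ds}{z-s},\qquad |F_\eta(z)-z-i\eta|\le\frac{t^2}{\mathrm{Im}\,z}.\tag{A1}$$

For $\eta>0$ it satisfies Eq. (6), so $\rho_\eta$ solves Eqs. (2)–(4). Two maps with this normalization differ by an automorphism $M$ of $\mathbb H$ with $M(z)-z\to0$ at $i\infty$. Such an $M$ is the identity.

*Uniqueness.* Let $\eta>0$, let $\rho\ge0$ be any integrable solution, and let $\hat F$ be the function built from it by Eq. (5). Then $\hat F(\omega)\in\partial\Omega_\eta$ for almost every $\omega$. In particular, $\pi t^2\rho\le t$, which implies

$$\eta\le\mathrm{Im}\hat F(z)\le\mathrm{Im}\,z+t+\eta .\tag{A2}$$

Both terms of $s_\eta\circ\hat F$ are convex functions of harmonic functions, so $s_\eta\circ\hat F$ is subharmonic. It is bounded by Eq. (A2), has boundary values $1$ almost everywhere, and tends to $0$ at $i\infty$. The maximum principle gives $s_\eta\circ\hat F<1$. Hence $\hat F(\mathbb H)\subset\Omega_\eta$, and $\phi=F_\eta^{-1}\circ\hat F$ maps $\mathbb H$ into itself.

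Since $\mathrm{Im}F_\eta(z)\ge\mathrm{Im}\,z$, Eq. (A2) gives $\mathrm{Im}\,\phi\le\mathrm{Im}\,z+t+\eta$. The Herglotz measure of $\phi$ therefore has a bounded density. This density vanishes, because $\phi$ has real boundary values almost everywhere. So $\phi$ is linear, and the behavior at $i\infty$ forces $\phi(z)=z$. Thus $\hat F=F_\eta$.

*The limit.* As $\eta\downarrow0$, $h_\eta$ decreases to $h_0$. The convergence is locally uniform by Dini's theorem. Since the $h_\eta$ are uniformly bounded, the boundary curves converge uniformly on the sphere.

Write $F_\eta=\tilde F_\eta\circ M_\eta$, where $\tilde F_\eta$ is normalized at an interior point and $M_\eta$ is an automorphism of $\mathbb H$. By Radó's theorem, $\tilde F_\eta\to\tilde F_0$ uniformly. By Eq. (A1), $F_\eta(4it)$ stays in a compact subset of $\Omega_0$, so the $M_\eta$ stay in a compact set of automorphisms.

Every sequence $\eta\to0$ thus has a subsequence along which $F_\eta$ converges uniformly, in the spherical metric, to a conformal map onto $\Omega_0$. The limit obeys the bound in Eq. (A1), so it is $F_0$. This proves Result 1.

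## Appendix B: Closed form for Cauchy disorder

The Cauchy density is the Poisson kernel at $iW$, which gives $\langle\ln|\zeta-\epsilon|\rangle=\ln|\zeta+iW|$ (see also Appendix A of Ref. [10]). For $W<t$, the circle $|\zeta+iW|=t$ meets the real axis at $\pm b$, where $b=t\sqrt{1-w^2}$.

The Möbius map $\zeta\mapsto(\zeta-b)/(\zeta+b)$ sends the real points with $|x|>b$ to the positive half-axis, and the circular arc to a ray. Evaluating it at the top point $i(t-W)$ gives the angle of this ray,

$$\pi-2\arctan\frac{t-W}{b}=\pi-\arccos w=\pi\beta .$$

So $\Omega_0$ is mapped onto the sector of opening $\pi\beta$. For any $\omega_c>0$, the relation

$$\frac{F-b}{F+b}=\Big(\frac{z-\omega_c}{z+\omega_c}\Big)^\beta\tag{B1}$$

therefore defines a conformal map of $\mathbb H$ onto $\Omega_0$ that fixes infinity. Equivalently,

$$F=b\coth\Big(\beta\,\mathrm{artanh}\frac{\omega_c}{z}\Big)=\frac{b}{\beta\omega_c}\,z-\frac{b\,\omega_c(1-\beta^2)}{3\beta z}+O(z^{-3}).$$

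The normalization of Result 1 requires $\omega_c=b/\beta$. This proves Eqs. (8) and (9). The $1/z$ term gives $\int\rho_{\rm typ}\,d\omega=(\omega_c^2-b^2)/3t^2$, which is twice Eq. (13).

On the band, put $\omega=\omega_c\tanh s$ and $k=2\beta$. Since $\cos\pi\beta=-w$, Eq. (B1) becomes

$$F=x+iy=b\,\frac{\sinh ks+i\sqrt{1-w^2}}{\cosh ks+w}.\tag{B2}$$

Its imaginary part gives Eq. (10).

It remains to check the self-energy. For $s\ge0$, we use $\sinh ks\ge k\sinh s$ and $\sinh s\cosh s+s\ge2\sinh s$ to obtain

$$\begin{aligned}k\sinh ks\cosh s-\sinh s\cosh ks&=(k-1)\sinh ks\cosh s+\sinh[(k-1)s]\\&\ge(k^2-1)\sinh s\ \ge\ w\sinh s .\end{aligned}$$

The last step holds because $k^2-1\ge\frac4\pi\arcsin w\ge w$. By Eq. (B2), this inequality says that $0\le\omega\le2x$. Hence

$$|\omega-F|^2=(\omega-x)^2+y^2\le x^2+(y+W)^2=t^2 .$$

By symmetry and the maximum principle, $|G_{\rm typ}|\le1/t$ everywhere. This is the branch on which $G_0(t^2G+1/G)=G$. It also gives $\mathrm{Im}\,\Sigma(\omega)=\pi\rho_{\rm typ}\,(t^2-|G_{\rm typ}|^{-2})\le0$, which completes Result 2.

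## Appendix C: Behavior at the mobility edge

*Proof of Result 3.* Take $U'(x_0)>0$; the other sign follows by reflection. The Plemelj–Privalov theorem states that the Cauchy integral of a Hölder density is Hölder continuous up to the axis [16]. So $U_x-iU_y=\langle(\zeta-\epsilon)^{-1}\rangle$ is Hölder continuous near $x_0$, and $U_y(x_0)=\pi P(x_0)$.

By the implicit function theorem, the curve $U=0$ leaves $x_0$ as an arc with Hölder continuous tangent. Its initial direction is $(-\pi P(x_0),U'(x_0))$. Locally, $\Omega_0$ lies between this arc and the real axis to the right of $x_0$. It thus has a corner of opening $\pi\beta$, with $\beta$ given by Eq. (14).

Warschawski's theorem (Ref. [15], Theorem 3.9) applies to corners of opening $\pi\beta$ formed by two Dini-smooth arcs. It states that $(F(z)-x_0)/(z-\omega_c)^\beta$ has a finite nonzero limit as $z\to\omega_c$ in the closed half-plane. The limit is positive, since $F(\omega)>x_0$ just above $\omega_c$. Taking the imaginary part for $\omega<\omega_c$ proves the claim.

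*Proof of Result 4.* Put $\nu=z-\omega_c$ and $g=G_c-G_{\rm typ}(z)$. By Plemelj–Privalov, $g$ is Hölder continuous, with some exponent $\alpha_0\in(0,1)$, on a closed upper half-disc around $\nu=0$. Just below the edge, Eq. (2) reads

$$\big\langle\ln|\omega-\mathcal R(G_{\rm typ})-\epsilon|\big\rangle=\frac12\ln\frac{\mathrm{Im}\,\mathcal R(G_{\rm typ})}{\mathrm{Im}\,G_{\rm typ}}.$$

Both sides are smooth functions of $\omega$ and $G_{\rm typ}$ up to $\mathrm{Im}\,G_{\rm typ}=0$. Taylor expansion gives

$$\kappa\,\mathrm{Re}\,\tilde g+\pi P(x_0)\,\mathrm{Im}\,\tilde g=O(|g|^2+\nu^2),\qquad \tilde g=g+c\nu,\tag{C1}$$

where $c=U'(x_0)/[\kappa\mathcal R'(G_c)]\ge0$. The left side is a constant multiple of $\mathrm{Im}(e^{-i\pi\beta}\tilde g)$.

Let $q=\tilde g/\nu^\beta$, and let $\sigma=\mathrm{Im}\,q$ on the real axis. Suppose that $g=O(|\nu|^\alpha)$ with $0<\alpha\le\beta$ and $\lambda=2\alpha-\beta\ne0$. Then $\sigma=0$ for $\nu>0$, and Eq. (C1) gives $\sigma=O(|\nu|^\lambda)$ for $\nu<0$. For a small fixed $r$, define

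$$I(\nu)=\frac1\pi\int_{-r}^0\frac{\sigma(s)\,ds}{s-\nu}.$$

We claim that

$$I(\nu)=\text{const}+O\big(|\nu|^\lambda\ln(1/|\nu|)\big).\tag{C2}$$

If $\lambda>0$, first subtract $I(0)$. The ranges $|s|<|\nu|/2$ and $|s|>2|\nu|$ then contribute $O(|\nu|^\lambda)$. In the remaining range, the points with $|s-\mathrm{Re}\,\nu|>|\nu|^N$ give the logarithmic term. On the short interval that is left, subtract $\sigma(\mathrm{Re}\,\nu)$ and use $|\sigma(s)-\sigma(s')|\le C|\nu|^{-\beta}|s-s'|^{\alpha_0}$. For large $N$ this part is $O(|\nu|^\lambda)$, which proves Eq. (C2).

The difference $q-I$ is real on both sides of the origin and is $o(1/|\nu|)$. By reflection it is analytic at $\nu=0$, so $q$ also obeys Eq. (C2).

If $\lambda<0$, it follows that $\alpha$ can be raised to any value below $2\alpha$. After finitely many steps $\lambda>0$. Then $q$ is bounded, and we may take $\alpha=\beta$. This yields

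$$\tilde g=q(0)\,\nu^\beta+O\big(|\nu|^{2\beta}\ln(1/|\nu|)\big),$$

with $q(0)$ real. Since $2\beta>1$, $q(0)=0$ would imply $\tilde g=o(|\nu|)$. This is impossible, because at $\nu=iy$

$$\frac{\mathrm{Im}\,\tilde g}{y}=c+\int\frac{\rho_{\rm typ}(s)\,ds}{(s-\omega_c)^2+y^2}$$

stays bounded away from zero as $y\to0$. Hence $\pi\rho_{\rm typ}=\mathrm{Im}\,\tilde g\simeq q(0)\sin(\pi\beta)\,|\nu|^\beta$ with $q(0)>0$.

## Appendix D: Bounds on the region of extended states

Put $\varphi=\Phi\circ F$ and $J=\varphi+t^2/\varphi$. In $\mathbb H$ we have $0<\arg\varphi<\pi$ and $|\varphi|=te^{U(F)}>t$, so $\mathrm{Im}J>0$. Dominated convergence gives $J(iy)/iy\to1$. On $S$ we have $|\varphi|=t$, so $J$ is real there and lies in $(-2t,2t)$.

*Part (a).* We use the argument of Löwner's lemma. The function

$$u=\frac1\pi\arg\frac{J-2t}{J+2t}$$

is harmonic, lies between $0$ and $1$, and equals $1$ on $S$. It therefore dominates the Poisson integral of the indicator function of $S$:

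$$\pi y\,u(iy)\ge\int_S\frac{y^2\,d\omega}{\omega^2+y^2}.$$

As $y\to\infty$, the left side tends to $4t=2D$ and the right side to the length of $S$.

*Part (b).* Such a $P$ is a mixture of centered box distributions. Hence $U(x)$ is even, continuous, strictly increasing in $|x|$, and unbounded above. There is at most one bump, and by symmetry $S=(-\omega_c,\omega_c)$.

Fix $W$, take $t$ with $\omega_c>0$, and consider the compact set

$$K_t=\{\zeta\in\mathbb C:\langle\ln|\zeta-\epsilon|\rangle\le\ln t\}.$$

By reflection, $F$ maps the complement of $[-\omega_c,\omega_c]$ conformally onto the complement of $K_t$, with $F(z)/z\to1$. The logarithmic capacity [17] of $K_t$ is therefore that of the interval, $\omega_c/2$.

Let $\gamma$ be the Green's function of the complement of $K_t$ with pole at infinity. The function $U-\gamma$ is subharmonic there and has upper limit at most $0$ on the boundary. It is bounded above at infinity, because

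$$\langle\ln|\zeta-\epsilon|\rangle\le\ln|\zeta|+\langle\ln(1+|\epsilon/\zeta|)\rangle .$$

The maximum principle gives $U\le\gamma$.

For $t'>t$, the set $K_{t'}$ thus contains $K_t\cup\{\gamma\le\ln(t'/t)\}$, whose capacity is $t'/t$ times that of $K_t$. So $\omega_c/t$ is nondecreasing in $t$. By scaling, $\omega_c/t$ depends only on $W/t$. It is therefore nonincreasing in $W$.

*Part (c).* Here $S$ is an interval. Outside its closure, $F$ is real and lies outside the convex hull of the support of $P$. Then $\varphi$ is real and $|J|\ge2t$. So $J$ is real on the axis, except possibly at the two endpoints of $S$.

The function $J$ is also locally bounded, since $|\varphi|\ge t$ and $U$ is locally bounded above. Its Herglotz measure therefore vanishes, and $J$ is linear. The expansions $F=z+O(1/z)$ and $\Phi=\zeta-\langle\epsilon\rangle+O(1/\zeta)$ give $J=z-\langle\epsilon\rangle$, which is Eq. (15). Finally, $|J|<2t$ on $S$ and $|J|\ge2t$ outside its closure, which fixes $S$.
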